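# The Dier–Zacher maximal regularity theorem by a Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dier and Zacher proved maximal $L^2$-regularity for non-autonomous forms with fractional Sobolev regularity in time. We give a short proof of their full theorem, including the intermediate spaces, lower-order perturbations, initial values and embeddings. After a rescaling, a coercive form is at distance less than one from the scalar product of its domain. The equation is then solved by a Neumann series around a self-adjoint heat equation, and the series converges directly in the regularity space.

## 1. The theorem

Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of Hilbert spaces, not necessarily separable. We work over $\mathbb C$; the real case follows by complexification. Let $B:V\to V'$ be the Riesz isometry, $Bv=(v\mid\cdot)_V$. By the spectral theorem we may assume that $H=L^2(\Omega,\mu)$ and that $B$ is multiplication by a function $\lambda\ge c>0$. The spaces
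$$H_s=L^2(\Omega,\lambda^s\,d\mu),\qquad -1\le s\le1,$$
form the complex interpolation scale through $H_{-1}=V'$, $H_0=H$ and $H_1=V$.

Fix $I=[0,T]$ and $0\le\beta<\alpha\le\frac12$. For $0\le\gamma\le\alpha$ put
$$X_\gamma=H_{2\alpha-2\gamma-1},\qquad X=X_0=H_{2\alpha-1}.$$
Thus $X_\alpha=V'$. Let $\mathcal A=\mathcal A_1+\mathcal A_2$, where
$$\mathcal A_1:I\to\mathcal L(V,V'),\qquad \mathcal A_2:I\to\mathcal L(V,X_\beta)$$
are bounded and weakly measurable. We make two assumptions.

**(H1)** There are $\eta>0$ and $\nu\in\mathbb R$ such that $\operatorname{Re}\langle\mathcal A_1(t)v,v\rangle+\nu\|v\|_H^2\ge\eta\|v\|_V^2$ for all $t\in I$ and $v\in V$.

**(H2)** For some $\delta>0$ we have $\mathcal A_1\in\mathring W^{\alpha+\delta,1/\alpha}(I;\mathcal L(V,V'))$ and, if $\beta>0$, also $\mathcal A_2\in\mathring W^{\beta+\delta,1/\beta}(I;\mathcal L(V,X_\beta))$.

Here $G\in\mathring W^{\gamma+\delta,1/\gamma}$ means that $G$ is measurable and
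$$\int_I\int_I\frac{\|G(t)-G(s)\|^{1/\gamma}}{|t-s|^{2+\delta/\gamma}}\,ds\,dt<\infty. \tag{1}$$
We may assume $\delta<\frac12$. Such a $G$ has a continuous version, which we always use. If $\beta=0$ and the spaces are not separable, $\mathcal A_2u\in L^2(I;X)$ is defined by duality, as in [DZ]; this affects nothing below.

The maximal regularity space is
$$MR=\{u\in L^2(I;V)\cap H^1(I;X):\ \mathcal Au\in L^2(I;X)\},$$
with norm $\|u\|_{L^2(I;V)}+\|u'\|_{L^2(I;X)}+\|\mathcal Au\|_{L^2(I;X)}$. The first term is redundant when $\mathcal A$ is coercive.

Let $A(t)$ be the part of $\mathcal A(t)$ in $H$, and set
$$Tr_t=H_{2\alpha}\quad\text{if }\alpha<\tfrac12,\qquad Tr_t=D(A(t)^{1/2})\quad\text{if }\alpha=\tfrac12 .$$
As usual, a large constant is added to $A(t)$ before taking the square root. By (F4) below, $D(A(t)^{1/2})$ depends only on $D(A(t))$. So for $\beta=0$ one may equally use the part of $\mathcal A_1(t)$, as [DZ] do.

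> **Theorem** (Dier–Zacher [DZ, Theorem 6.2]). Assume (H1) and (H2).
>
> **(a)** For every $f\in L^2(I;X)$ and $u_0\in Tr_0$ there is a unique $u\in MR$ with
> $$u'+\mathcal Au=f,\qquad u(0)=u_0.$$
> It satisfies $\|u\|_{MR}\le C(\|f\|_{L^2(I;X)}+\|u_0\|_{Tr_0})$.
>
> **(b)** $MR\hookrightarrow H^\alpha(I;V)$. If $\alpha<\frac12$, then $MR\hookrightarrow C(I;H_{2\alpha})$. If $\alpha=\frac12$, then $u(t)\in D(A(t)^{1/2})$ for every $u\in MR$ and every $t\in I$.

The case $\alpha=\frac12$, $\mathcal A_2=0$ is [DZ, Corollary 1.1]: forms of class $W^{1/2+\delta,2}$ in time have maximal regularity in $H$, with trace space $D(A(0)^{1/2})$.

## 2. Earlier proofs, and what is new

Maximal regularity in $H$ was proved by Ouhabaz and Spina [OS] for forms that are Hölder continuous of order greater than $\frac12$, and by Haak and Ouhabaz [HO] under a Dini condition. It fails at Hölder order $\frac12$ (Fackler [F1]), even for divergence-form operators (Niebel [N]). See [ADF] for a survey.

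The proofs known to me of the theorem, or of parts and variants of it, are the following.

- **Dier and Zacher [DZ]** apply the Lax–Milgram lemma in $H^{1/2+\alpha}(\mathbb R;H)\cap H^\alpha(\mathbb R;V)$ to a form twisted by fractional derivatives and the Hilbert transform. They reach $MR$ by mollification and a bootstrap whose length grows as $\alpha\to0$. Initial values for $\alpha<\frac12$ are treated with Kato's theorem on fractional powers.
- **Auscher and Egert [AE]** treat divergence-form operators with $u_0=0$ under a BMO-type condition. They use the Hilbert transform argument, Murray's commutator theorem and a regularisation of the coefficients.
- **Fackler [F2]** proves $L^p$ versions, using the Acquistapace–Terreni formula and operator-valued pseudodifferential operators.
- **Achache and Ouhabaz [AO]** reach $H^{1/2}$ time regularity for $X=H$ through quadratic estimates. They assume the uniform Kato square root property and a local integrability condition.
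- **Trostorff and Waurick [TW]** deduce maximal regularity from an $H^{1/2}$ solution theory for evolutionary equations. They recover the results of [DZ] and [AE] in $H$ for divergence-form problems.

What is new here is the proof. We write the equation as
$$u=(\partial_t+B)^{-1}\big(f+(B-\mathcal A)u\big)$$
and show that the right-hand side is a strict contraction of $H^\alpha(\mathbb R;V)$ with values in $H^1(\mathbb R;X)$. This takes one scalar inequality and one product rule. Existence and regularity come together, for all $\alpha$ and $\beta$ at once.

The proof needs no Hilbert transform, Lax–Milgram lemma, regularisation of the equation or bootstrap. It uses neither Lions' existence theorem nor Kato's identification of the domains of fractional powers below $\frac12$.

Several ingredients are borrowed. The inequality in Step 1 is Zarantonello's contraction trick [Z]. Perturbation arguments of this kind were used for $L^p$ gradient estimates by Meyers [M] and Gröger [G]. The renorming in Step 4 is the familiar one for inequalities of Doeblin–Fortet (Lasota–Yorke) type. Lemma 2 is a variant of [DZ, Lemma 5.3], and we prove it in full. The constant extension of $\mathcal A$ and the treatment of $u_0$ for $\alpha=\frac12$ also follow [DZ].

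## 3. Notation and standard facts

For a Hilbert space $Y$ and $0\le\gamma\le1$, write
$$[u]_{\gamma,Y}=\big\||\xi|^\gamma\hat u\big\|_{L^2(\mathbb R;Y)},\qquad [u]_\gamma=[u]_{\gamma,V},$$
where $\hat u$ is the unitary Fourier transform in time. The space $H^\gamma(\mathbb R;Y)$ is normed by $[u]_{0,Y}+[u]_{\gamma,Y}$, and $H^\gamma(I;Y)$ consists of the restrictions to $I$. With $\Delta_hu=u(\cdot+h)-u$, Plancherel's theorem gives
$$[u]_{\gamma,Y}^2=c_\gamma\int_0^\infty\|\Delta_hu\|_{L^2(\mathbb R;Y)}^2\,\frac{dh}{h^{1+2\gamma}}\qquad(0<\gamma<1). \tag{2}$$
We put
$$E=H^\alpha(\mathbb R;V)\cap H^1(\mathbb R;X).$$

We use four classical facts. None of them concerns non-autonomous equations.

**(F1) Sobolev embedding.** $H^\gamma(\mathbb R;V)\hookrightarrow L^q(\mathbb R;V)$ if $0\le\frac12-\frac1q<\gamma\le\frac12$. By (2), this follows from the scalar case applied to $\|u(\cdot)\|_V$.

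**(F2) Morrey embedding** [Si, Corollary 26]. A Banach space valued function satisfying (1), with $\gamma+\delta<1$, has a $\delta$-Hölder continuous version.

**(F3) Energy identity** [Sh, Proposition III.1.2]. If $J$ is an interval and $w\in L^2(J;V)\cap H^1(J;V')$, then $w\in C(\overline J;H)$. Moreover $\|w\|_H^2$ is locally absolutely continuous, with derivative $2\operatorname{Re}\langle w',w\rangle$.

**(F4) Trace theorem** ([L]; see also [ADF, §4]). Let $A$ be the operator in $H$ associated with a fixed bounded coercive form. Then $y\mapsto y(0)$ maps $H^1(0,\infty;H)\cap L^2(0,\infty;D(A))$ boundedly onto $D(A^{1/2})$. By translation and reflection, the same holds on every half-line.

Fact (F4) serves only to identify the trace space when $\alpha=\frac12$.

## 4. Proof of the theorem

### Step 1. Normalisation

Put $s=1-2\alpha+2\beta\in[0,1)$. Since $\lambda^s\le\varepsilon\lambda+C_\varepsilon$ for every $\varepsilon>0$,
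$$|\langle\mathcal A_2(t)v,v\rangle|\le C\|v\|_V\|v\|_{H_s}\le\tfrac\eta2\|v\|_V^2+C'\|v\|_H^2 .$$
The substitution $u\mapsto e^{-at}u$ replaces $\mathcal A_1$ by $\mathcal A_1+a$ and preserves the hypotheses and conclusions. Taking $a$ large and renaming $\eta$, we may assume that each $L\in\{\mathcal A_1(t),\mathcal A(t)\}$ satisfies
$$\operatorname{Re}\langle Lv,v\rangle\ge\eta\|v\|_V^2,\qquad \|Lv\|_{V'}\le M\|v\|_V,$$
with $0<\eta\le M$ independent of $t$. For $\tau=\eta/M^2$ we get
$$\|Bv-\tau Lv\|_{V'}^2=\|v\|_V^2-2\tau\operatorname{Re}\langle Lv,v\rangle+\tau^2\|Lv\|_{V'}^2\le\Big(1-\frac{\eta^2}{M^2}\Big)\|v\|_V^2 .$$
The change of time $u\mapsto u(\tau\,\cdot)$ replaces $\mathcal A(t)$ by $\tau\mathcal A(\tau t)$. We may therefore assume that, for some $k<1$ and all $t$,
$$\|B-\mathcal A_1(t)\|_{\mathcal L(V,V')}\le k,\qquad\|B-\mathcal A(t)\|_{\mathcal L(V,V')}\le k. \tag{3}$$
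Finally, extend each $\mathcal A_j$ to $\mathbb R$ by $\mathcal A_j(0)$ for $t<0$ and by $\mathcal A_j(T)$ for $t>T$.

### Step 2. The self-adjoint equation

For $g\in L^2(\mathbb R;V')$ define $Rg$ by
$$\widehat{Rg}(\xi)=\frac{\hat g(\xi)}{i\xi+\lambda},\qquad\text{so that}\qquad (Rg)'+BRg=g .$$

**Lemma 1.** We have $[Rg]_0\le[g]_{0,V'}$. If $0\le\gamma\le\alpha$ and $g\in H^\gamma(\mathbb R;X_\gamma)$, then $Rg\in E$ and
$$\max\big\{[Rg]_\alpha,\ [Rg]_{1,X}\big\}\le[g]_{\gamma,X_\gamma}.$$

*Proof.* All these quantities are weighted $L^2$-norms of $\hat g$. Comparing the weights, we need
$$\frac{\lambda^{1/2}}{|i\xi+\lambda|}\le\lambda^{-1/2},\qquad
\frac{\max\{|\xi|^\alpha\lambda^{1/2},\ |\xi|\lambda^{\alpha-1/2}\}}{|i\xi+\lambda|}\le|\xi|^\gamma\lambda^{\alpha-\gamma-1/2}.$$
These are the cases $\theta=0$, $\theta=\alpha-\gamma$ and $\theta=1-\gamma$ of
$$|\xi|^\theta\lambda^{1-\theta}\le|i\xi+\lambda|\qquad(0\le\theta\le1).\qquad\square$$

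### Step 3. A product rule

**Lemma 2.** Let $0<\gamma\le\frac12$ and let $Y$ be a Hilbert space. Let $G:\mathbb R\to\mathcal L(V,Y)$ be continuous, be constant on $(-\infty,0]$ and on $[T,\infty)$, and satisfy (1). Then for every $\varepsilon>0$,
$$[Gu]_{\gamma,Y}\le(\|G\|_\infty+\varepsilon)[u]_\gamma+C_\varepsilon[u]_0\qquad(u\in H^\gamma(\mathbb R;V)).$$

*Proof.* Put $g_h(t)=\|\Delta_hG(t)\|$ and fix $0<\sigma<\delta/\gamma$. Then
$$\int_0^T\int_{\mathbb R}g_h(t)^{1/\gamma}\,dt\,\frac{dh}{h^{2+\sigma}}<\infty. \tag{4}$$
Indeed, the range $0<t<T-h$ is controlled by (1). Outside this range, $g_h$ is supported in two intervals of length $h$. By (F2), these contribute at most $Ch^{1+\delta/\gamma}$ to the inner integral.

Choose $p$ with $1<p\gamma<1+\sigma$. Then $p>2$, and we define $q$ by $\frac1p+\frac1q=\frac12$. Since $g_h\le2\|G\|_\infty$, we may replace the exponent $1/\gamma$ in (4) by $p$. In other words,
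$$h^{-r}\|g_h\|_p\in L^p\big((0,T),dh/h\big),\qquad r=(1+\sigma)/p>\gamma .$$
As $h^{r-\gamma}\in L^q((0,T),dh/h)$, Hölder's inequality gives
$$\int_0^T\|g_h\|_p^2\,\frac{dh}{h^{1+2\gamma}}<\infty. \tag{5}$$

Now $\Delta_h(Gu)=G(\cdot+h)\Delta_hu+(\Delta_hG)u$. By (2) and the triangle inequality,
$$[Gu]_{\gamma,Y}\le\|G\|_\infty[u]_\gamma+Q,\qquad Q^2=c_\gamma\int_0^\infty\|g_hu\|_{L^2(\mathbb R;V)}^2\,\frac{dh}{h^{1+2\gamma}}.$$
For $h<\rho$ use Hölder's inequality and (F1), which applies because $1/p<\gamma$. For $h\ge\rho$ use $g_h\le2\|G\|_\infty$. This gives
$$Q^2\le C\big([u]_\gamma+[u]_0\big)^2\int_0^\rho\|g_h\|_p^2\,\frac{dh}{h^{1+2\gamma}}+C\rho^{-2\gamma}[u]_0^2 .$$
By (5), the integral tends to $0$ as $\rho\to0$, and the lemma follows. $\square$

### Step 4. The contraction

Put $Ku=R(B-\mathcal A)u$.

**Proposition 3.** The operator $K$ maps $H^\alpha(\mathbb R;V)$ boundedly into $E$. It is a strict contraction of $H^\alpha(\mathbb R;V)$ for an equivalent norm.

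*Proof.* Fix $\varepsilon>0$ with $\kappa:=k+2\varepsilon<1$. By Lemma 2 and (3),
$$[(B-\mathcal A_1)u]_{\alpha,V'}\le(k+\varepsilon)[u]_\alpha+C[u]_0 .$$
By Lemma 2 if $\beta>0$, and by boundedness of $\mathcal A_2$ if $\beta=0$,
$$[\mathcal A_2u]_{\beta,X_\beta}\le C\big([u]_\beta+[u]_0\big)\le\varepsilon[u]_\alpha+C'[u]_0 .$$
The last inequality holds because $|\xi|^\beta=o(|\xi|^\alpha)$ at infinity.

Write $Ku=R(B-\mathcal A_1)u-R\mathcal A_2u$. Apply Lemma 1 to the first term with $\gamma=\alpha$ and to the second with $\gamma=\beta$. For some $C_0>0$ we obtain
$$\max\big\{[Ku]_\alpha,\ [Ku]_{1,X}\big\}\le\kappa[u]_\alpha+C_0[u]_0 .$$
Lemma 1 and (3) also give $[Ku]_0\le k[u]_0$. Hence $K$ maps boundedly into $E$. With $\Lambda=C_0/(\kappa-k)$, the two estimates add up to
$$[Ku]_\alpha+\Lambda[Ku]_0\le\kappa\big([u]_\alpha+\Lambda[u]_0\big).\qquad\square$$

Thus $(1-K)^{-1}=\sum_{n\ge0}K^n$ is bounded on $H^\alpha(\mathbb R;V)$. For $f\in L^2(\mathbb R;X)$, Lemma 1 with $\gamma=0$ gives $Rf\in E$. Put $u=Sf:=(1-K)^{-1}Rf$. Then $u=Rf+Ku\in E$, and applying $\partial_t+B$ gives $u'+Bu=f+(B-\mathcal A)u$. We have proved maximal regularity on the line:
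$$S:L^2(\mathbb R;X)\to E\ \text{ is bounded, and }\ (Sf)'+\mathcal ASf=f\ \text{ on }\mathbb R. \tag{6}$$

### Step 5. Proof of (a)

**Uniqueness.** Let $w\in L^2(J;V)\cap H^1(J;V')$ solve $w'+\mathcal Aw=0$ on an interval $J$. By (F3) and coercivity, $\|w\|_H^2$ is non-increasing. It is also integrable. Therefore
$$w=0\quad\text{if }J=I\text{ and }w(0)=0,\quad\text{or if }J=(-\infty,0). \tag{7}$$

**Existence for $\alpha=\frac12$.** By (F4), choose $y\in H^1(-\infty,0;H)\cap L^2(-\infty,0;D(A(0)))$ with $y(0)=u_0$ and norm at most $C\|u_0\|_{Tr_0}$. Extend $f$ by $y'+A(0)y$ for $t<0$ and by $0$ for $t>T$, and put $u=Sf$. By (6) and (7), $u=y$ on $(-\infty,0)$. Hence $u(0)=u_0$.

**Existence for $\alpha<\frac12$.** Extend $f$ by zero, and let $z(t)=\mathbf 1_{t>0}\,e^{-t\lambda}u_0$. Then $z'+Bz=0$ for $t\ne0$, and direct integration gives
$$[z]_0^2=\tfrac12\|u_0\|_H^2,\qquad\|z'\|_{L^2(0,\infty;X)}^2=\tfrac12\|u_0\|_{H_{2\alpha}}^2 .$$
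Since $\hat z=(2\pi)^{-1/2}u_0/(i\xi+\lambda)$, the substitution $\xi=\lambda r$ gives
$$[z]_\alpha^2=\frac1{2\pi}\int_{\mathbb R}\frac{|r|^{2\alpha}}{1+r^2}\,dr\ \|u_0\|_{H_{2\alpha}}^2<\infty .$$
So we may define $u=(1-K)^{-1}(z+Rf)$. Then $u-z=Rf+Ku\in E$. Applying $\partial_t+B$ shows that $u'+\mathcal Au=f$ on $(-\infty,0)$ and on $(0,\infty)$. By (7), $u=0$ on $(-\infty,0)$. As $u-z$ is continuous with values in $X$, it follows that $u(0+)=z(0+)=u_0$.

In both cases $u|_I\in L^2(I;V)\cap H^1(I;X)$, with norm at most $C(\|f\|_{L^2(I;X)}+\|u_0\|_{Tr_0})$. Since $\mathcal Au=f-u'$ on $I$, this proves (a).

### Step 6. Proof of (b)

We first show that every $u\in MR$ has an extension $U$ to $\mathbb R$ with
$$U\in E,\qquad\mathcal AU\in L^2(\mathbb R;X),\qquad\|U\|_E\le C\|u\|_{MR}. \tag{8}$$
If $u(0)=0$, take $U=S\big(\mathbf 1_I(u'+\mathcal Au)\big)$. By (7), $U$ vanishes on $(-\infty,0]$, and by (7) again it equals $u$ on $I$. Then (8) follows from (6).

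If $u(T)=0$, apply this to $u(T-\cdot)$ and $\mathcal A(T-\cdot)$. This is legitimate because the hypotheses, the definition of $MR$ and (8) are all invariant under time reversal. In general, write $u=\frac tTu+(1-\frac tT)u$ and extend the two terms separately.

The embedding $MR\hookrightarrow H^\alpha(I;V)$ is immediate from (8).

**The case $\alpha=\frac12$.** By (8), $U\in H^1(-\infty,0;H)\cap L^2(-\infty,0;D(A(0)))$. So $u(0)\in D(A(0)^{1/2})$ by (F4). The half-line $(T,\infty)$ gives $u(T)\in D(A(T)^{1/2})$ in the same way. For $0<t<T$, apply this conclusion with $[0,t]$ in place of $I$.

**The case $\alpha<\frac12$.** It suffices to show that $E\hookrightarrow C_b(\mathbb R;H_{2\alpha})$. Put $m=|\xi|^{2\alpha}\lambda+\xi^2\lambda^{2\alpha-1}$. Then
$$\int_{\mathbb R}\frac{d\xi}{m}=\lambda^{-2\alpha}\int_{\mathbb R}\frac{dr}{|r|^{2\alpha}+r^2}=C\lambda^{-2\alpha}.$$
Let $U\in E$ have compactly supported Fourier transform. Fourier inversion and the Cauchy–Schwarz inequality give $\lambda^{2\alpha}|U(t)|^2\le C\int_{\mathbb R}m|\hat U|^2\,d\xi$ almost everywhere on $\Omega$. Integrating over $\Omega$, we get
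$$\|U(t)\|_{H_{2\alpha}}^2\le C\big([U]_\alpha^2+[U]_{1,X}^2\big)\qquad(t\in\mathbb R).$$
Such functions $U$ are continuous with values in $V$ and are dense in $E$. The embedding follows, and the theorem is proved. $\blacksquare$

## 5. A by-product

Apart from continuity, hypothesis (H2) entered only through (5). The rest of the proof of Lemma 2 also works with $p=\infty$ and $q=2$. So the theorem remains true if (1) is replaced by the square-Dini condition
$$\int_0^T\omega(h)^2\,\frac{dh}{h^{1+2\gamma}}<\infty,$$
where $\omega$ is the modulus of continuity of $G$.

In particular, $\int_0^T\omega(h)^2h^{-2}\,dh<\infty$ implies maximal regularity in $H$ for arbitrary bounded quasi-coercive forms. For divergence-form operators, compare [AE]. This contains the $L^2$ case of the theorem of Haak and Ouhabaz [HO]. Indeed, their condition $\int_0^T\omega(h)h^{-3/2}\,dh<\infty$ forces $\omega(h)\le Ch^{1/2}$, and hence implies the square-Dini condition.
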